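\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb,cmll}

\newcommand{\ISL}{\mathrm{ISL}}
\newcommand{\CSL}{\mathrm{CSL}}
\newcommand{\wz}{\mathfrak{l}}
\newcommand{\bang}[1]{{!}_{#1}}
\newcommand{\qm}[1]{{?}_{#1}}
\newcommand{\lo}{\multimap}
\newcommand{\at}{{:}}
\newcommand{\exl}{\mathrm{ex}_L}
\newcommand{\exr}{\mathrm{ex}_R}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\la}{\mathsf{la}}
\newcommand{\ra}{\mathsf{ra}}
\newcommand{\rf}{\mathsf{rf}}
\newcommand{\ts}[2]{\langle #1;#2\rangle}

\title{Classical Encodings of Intuitionistic Subexponential Logic
Need Not Double the Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
Chaudhuri encoded every intuitionistic subexponential logic in a classical one,
preserving partial focused derivations, by doubling the number of zones
(subexponentials). We determine how many zones are needed. If the encoding may
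carry a finite theory computed from the end-sequent, then $d\ge2$ zones can
always be encoded with at most $d$. In particular, full intuitionistic linear
logic has such an encoding, of quadratic size, in ordinary classical linear
logic. For finite signatures with a least zone we compute the exact minimum, and
we characterise the signatures that can be left unchanged. If instead one map
must serve for all end-sequents, then doubling is optimal in the worst case. The
lower bounds assume neither compositionality nor computability of the encoding.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Having recalled that classical systems often translate well into intuitionistic
ones, Blaisdell et al.~\cite{BKKPS} add:
\begin{quote}\itshape
``The other way around may be tricky, though, sometimes even impossible without
collapsing provability to the target logic.''
\end{quote}
In linear logic the difficulty lies in the left rule for implication. It divides
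the context between two premises, and a classical calculus may send the goal to
the wrong one. Chaudhuri~\cite{Cha} removed the difficulty by means of
subexponentials~\cite{DJS,NM09}. He replaces each zone of the signature $\Sigma$
by two, one for hypotheses and one for goals. This gives an encoding of the
intuitionistic logic $\ISL_\Sigma$ in a classical logic $\CSL_{\hat\Sigma}$ that
preserves the synthetic rules of focusing~\cite{And}. His encoding in the
opposite direction leaves the signature alone. The two sides are thus compared
across different signatures: for instance, intuitionistic linear logic (ILL) is
sent to a logic with four zones, whereas classical linear logic (CLL) has two.

Are the additional zones necessary? We answer this for Chaudhuri's notion of
adequacy, distinguishing two domains on which it can be required. The calculi
and their synthetic rules are recalled in Sections~\ref{sec:csl}
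and~\ref{sec:isl}.

\begin{definition}[encodability]\label{def:enc}
Let $\mathcal D$ be a set of neutral sequents of $\ISL_\Sigma$ that is closed
under taking premises of synthetic rules. A map $E$ from $\mathcal D$ to neutral
sequents of $\CSL_{\Sigma'}$ is \emph{focally adequate} if, for each
$S\in\mathcal D$, the synthetic rules with conclusion $E(S)$ are precisely the
images of those with conclusion $S$. We say that $\Sigma$ is
\begin{itemize}
\item \emph{encodable} in $\Sigma'$ if every neutral sequent lies in the domain
of some focally adequate map;
\item \emph{uniformly encodable} in $\Sigma'$ if a single focally adequate map
is defined on all neutral sequents.
\end{itemize}
\end{definition}

Chaudhuri's encoding is uniform. Encodability is enough to transport all the
partial derivations of any given end-sequent. Every map that we construct is
moreover \emph{exact}: it is injective, and it matches the instances of
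synthetic rules one to one. The open synthetic derivations of $S$ and of $E(S)$
are then in bijection. Our lower bounds do not assume exactness.

Call a signature \emph{classical} if its zones are all unrestricted and all
equivalent in the preorder. This is the signature of ordinary classical logic.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a finite signature with a least zone. Let $U$ be its set of
unrestricted zones, and $r$ its number of restricted zones up to equivalence.
\begin{enumerate}
\item $\Sigma$ is encodable in itself if and only if it is not classical and
either $U=\emptyset$ or some unrestricted zone lies above all restricted zones.
\item The least number of zones of a signature in which $\Sigma$ is encodable is
$1$ if $U=\emptyset$, and $\max(r+1,2)$ otherwise.
\item If $r\ge1$ and some unrestricted zone lies above all restricted zones, then
every signature in which $\Sigma$ is uniformly encodable has at least $2r+2$
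zones.
\end{enumerate}
The existence assertions in (1) and (2) do not need a least zone.
\end{theorem}

Thus, over signatures with $d$ zones, the worst-case number of zones required is
exactly $\max(d,2)$ for encodability and exactly $2d$ for uniform encodability.
Among finite signatures with a least and a greatest zone, only the classical one
has to be changed. When there is a restricted zone and an unrestricted greatest
zone, as in linear logic, the encoding in the same signature has quadratic size
(Theorem~\ref{thm:quad}). That construction also handles affine and strict
zones, which were left aside in~\cite{Cha}.

Earlier embeddings that keep the signature concern provability. The identity
translation of ILL in CLL is not conservative when both $\lo$ and $0$ are
present~\cite{Sch,Lau}, and the subexponential embeddings of~\cite{KKNS,BKKPS}
exclude $0$. Focused encodings of non-linear intuitionistic logic in CLL were
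studied by Liang and Miller~\cite{LM}. Closest to our constructions is the use of
linear logic as a logical framework~\cite{NM10,MP,NPR}. In that style,
Despeyroux, Olarte and Pimentel~\cite{DOP} encode a hybrid extension of ILL in
CLL, with terms and quantifiers, so that a synthetic step simulates one unfocused
rule. From this line of work we borrow the representation of a sequent by atoms
that are rewritten by a theory. Naming subformulas goes back to
Tseitin~\cite{Tse}, and keeping a control state in a linear atom is familiar from
Lincoln et al.~\cite{LMSS}. Our encodings are propositional and match entire
synthetic rules. We know of no earlier result that determines the number of zones
needed.

Sections~\ref{sec:csl} and~\ref{sec:isl} present the two calculi.
Section~\ref{sec:enc} constructs the encodings, and Section~\ref{sec:lower}
proves the matching lower bounds.

\section{Classical subexponential logic}
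\label{sec:csl}

A \emph{signature} $\Sigma=\langle Z,\le,\wz,U\rangle$ consists of a preordered
set of \emph{zones}, a working zone $\wz\in Z$, and an upward closed set
$U\subseteq Z$ of \emph{unrestricted} zones. The zones in $R=Z\setminus U$ are
\emph{restricted}. We write $x\sim y$ when $x\le y\le x$. Linear logic has the
signature $\mathtt{ll}$, with a restricted working zone below one unrestricted
zone. Its multiplicative-additive fragment has a single, restricted, zone.

Positive and negative formulas are given by
\begin{align*}
P,Q&::=p\mid P\otimes Q\mid 1\mid P\oplus Q\mid 0\mid \bang zN^+,\\
N,M&::=n\mid N\with M\mid\top\mid N\parr M\mid\bot\mid P\lo N\mid\qm zP^-.
\end{align*}
Here $N^+$ is a negative formula or a positive atom, and $P^-$ is a positive
formula or a negative atom. The letter $a$ denotes an atom of either polarity. A
\emph{neutral sequent} $\Gamma\vdash\Delta$ has finitely many zoned formulas
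$z\at N^+$ on the left and $z\at P^-$ on the right. On each side the restricted
formulas form a multiset and the unrestricted formulas form a set.

We describe the focused calculus of~\cite{Cha} directly by its synthetic rules,
each made of a decision, a focused phase and an active phase. As is
standard~\cite{NM09}, promotion at $z$ discards the unrestricted formulas whose
zones are not above $z$; this weakening is not displayed in the rules
of~\cite{Cha}.

An \emph{extension} is a pair of multisets of zoned formulas, to be added to the
two sides of a sequent. For lists of extensions, or of multisets, let $+$ be
concatenation and let $\times$ form all pairwise unions. Let $\varepsilon$ be the
empty extension or multiset. The active phase on a left or right formula produces
the following list of extensions, one for each premise:
\[
\begin{array}{l@{\qquad}l}
\exl(a)=[\wz\at a\vdash\cdot] & \exr(a)=[\cdot\vdash\wz\at a]\\
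\exl(\bang zA)=[z\at A\vdash\cdot] & \exr(\qm zA)=[\cdot\vdash z\at A]\\
\exl(1)=[\varepsilon],\quad\exl(0)=[\,] &
  \exr(\bot)=[\varepsilon],\quad\exr(\top)=[\,]\\
\exl(P\otimes Q)=\exl(P)\times\exl(Q) & \exr(N\parr M)=\exr(N)\times\exr(M)\\
\exl(P\oplus Q)=\exl(P)+\exl(Q) & \exr(N\with M)=\exr(N)+\exr(M)\\
 & \exr(P\lo N)=\exl(P)\times\exr(N).
\end{array}
\]
The focused phase selects a \emph{shape}. This is a multiset of \emph{demands},
which are atoms, and of \emph{ports}, which are pairs of a zone and a list of
extensions. The list of shapes of a formula is given by
\begin{gather*}
\sh(a)=[\{a\}],\qquad \sh(1)=\sh(\bot)=[\varepsilon],\qquad
\sh(0)=\sh(\top)=[\,],\\
\sh(\bang zA)=[\{(z,\exr(A))\}],\qquad \sh(\qm zA)=[\{(z,\exl(A))\}],
\end{gather*}
with $\times$ for $\otimes,\parr,\lo$ and $+$ for $\oplus,\with$. We speak of
$!$-ports and $?$-ports according to their origin.

\begin{definition}[synthetic rules]\label{def:rule}
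An \emph{instance} with conclusion $T$ consists of a \emph{principal} occurrence
in $T$ (negative on the left or positive on the right), one of its shapes, and an
allocation subject to the following conditions.
\begin{itemize}
\item Each demand $p$ is met by a left occurrence of $p$, and each demand $n$ by
a right occurrence of $n$, in any zone.
\item Each restricted occurrence $x\at A$ is used exactly once: it is principal,
or meets one demand, or is sent to one port whose zone is $\le x$.
\item Each unrestricted formula $x\at A$ may be principal and may meet any number
of demands. It is sent to every port whose zone is $\le x$.
\end{itemize}
Each extension of each port yields a premise, namely that extension together with
the formulas sent to the port. The \emph{synthetic rule} of the instance consists
of $T$ and the multiset of these premises.
\end{definition}

The \emph{descendants} of $T$ are $T$ itself and, recursively, the descendants of
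the premises of its rules. An extension in an instance consists of disjoint
occurrences of proper subformulas of the principal formula. The first three
facts below follow from this, and the fourth is immediate from the definition.
\begin{description}
\item[(F1)] The descendants of $T$ are built from a finite set of zoned formulas,
and the extensions in their instances have bounded cardinality.
\item[(F2)] Let $\phi$ be a zoned formula of maximal size in $T$, on a given
side. In an instance whose conclusion descends from $T$, it occurs in a premise
only if it is sent to the corresponding port. Hence, once absent, it never
reappears.
\item[(F3)] If $U=\emptyset$, each premise has smaller total size than its
conclusion.
\item[(F4)] A restricted occurrence $x\at A$ that is sent to one port may be
\emph{diverted} to any other port whose zone is $\le x$. The result is an
instance with the same number of premises, and only the premises of those two
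ports change.
\end{description}

Call a shape a \emph{left shape} if its demands are positive atoms and its
extensions have only left formulas.

\begin{lemma}\label{lem:real}
Every finite list of left shapes is the list of shapes of a negative formula.
\end{lemma}
\begin{proof}
Consider demands $p_1,\dots,p_k$ and ports $(z_i,[X_{i1},X_{i2},\dots])$ for
$1\le i\le l$. They form the only shape of
\[
p_1\lo\cdots\lo p_k\lo(\qm{z_1}D_1\parr\cdots\parr\qm{z_l}D_l),
\qquad D_i=\bigoplus_j\ \bigotimes_{x\at A\in X_{ij}}\bang xA,
\]
where empty operations denote their units. Join such formulas by $\with$.\qed
\end{proof}

\section{Intuitionistic subexponential logic}
\label{sec:isl}

In $\ISL_\Sigma$ the connectives $\parr$ and $\bot$ are omitted. A neutral
sequent $\Gamma\vdash G$ has \emph{hypotheses} $\Gamma$ and exactly one right
formula, the \emph{goal} $G$. Instances are as in Definition~\ref{def:rule}, with
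two changes: the goal is used exactly once whatever its zone, and it is never
sent to a $!$-port. Facts (F1) and (F3) remain true.

Each extension of a $!$-port now contains exactly one goal, and the extensions of
a $?$-port contain none. Each shape of a negative formula has exactly one
\emph{end}, by which we mean a negative demand or a $?$-port. Shapes of positive
formulas have none. So when a hypothesis is principal, the goal $G=y\at A$ has to
go to the end. The chosen shape must then be \emph{compatible} with $G$: its end
is either the demand $A$, or a $?$-port whose zone is $\le y$.

We use two results of Chaudhuri~\cite[Section~4]{Cha}, only for comparison.
First, $\CSL_\Sigma$ has a focally adequate encoding in $\ISL_\Sigma$. Second,
$\Sigma$ is uniformly encodable in its split form, which has $2|Z|$ zones.

\section{Focally adequate encodings}
\label{sec:enc}

\subsection{An encoding of quadratic size}

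Splitting the signature controls the movement of the goal through the side
condition on promotion. We use the initial rule instead. The goal is represented
by a restricted atom, which every synthetic step consumes and then issues again
in the right place. Since it never passes through a port, it cannot pass through
the wrong one.

Let $\Sigma'$ extend $\Sigma$, with the same order and the same unrestricted
zones on $Z$. Suppose that $\Sigma'$ has a restricted zone $\rho$ and an
unrestricted greatest zone $\infty$. Fix an intuitionistic sequent $S_0$.

Let $\mathcal H$ contain the negative hypotheses of $S_0$, its negative atoms, and
every negative $N$ such that some $\bang zN$ is a subformula of $S_0$. Let
$\mathcal G$ contain the goal of $S_0$, the zoned atom $\wz\at a$ for each atom
$a$ of $S_0$, and $y\at A$ for each subformula $\qm yA$. All negative hypotheses
and all goals of descendants of $S_0$ belong to these sets. Choose distinct fresh
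positive atoms $h_N$ for $N\in\mathcal H$ and $g_G$ for $G\in\mathcal G$, and put
$h_p=p$.

\begin{definition}[encoding formulas]
The left-active, right-active and right-focused translations are
\begin{align*}
a^\la&=\bang\wz h_a, & (\bang xA)^\la&=\bang xh_A,\\
a^\ra&=\bang\rho g_{\wz\at a}\lo\bot, &
(\qm yA)^\ra&=\bang\rho g_{y\at A}\lo\bot, &
(P\lo N)^\ra&=P^\la\lo N^\ra,\\
p^\rf&=p, & (\bang zA)^\rf&=\bang zA^\ra.
\end{align*}
For a goal $G=y\at B$, the left-focused translation has
$(P\lo N)^G=P^\rf\lo N^G$ and
\[
n^G=\begin{cases}\bot&\text{if }B=n,\\ \top&\text{otherwise,}\end{cases}
\qquad
(\qm zA)^G=\begin{cases}\qm z(A^\la\otimes\bang\rho g_G)&\text{if }z\le y,\\
\top&\text{otherwise.}\end{cases}
\]
Each translation commutes with the remaining connectives and units of its
polarity.
\end{definition}

\begin{definition}[encoding sequents]\label{def:quad}
The theory $\Theta$ consists of the clauses
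\begin{align*}
&\infty\at(g_G\lo h_N\lo N^G)&&\text{for }G\in\mathcal G\text{ and }
N\in\mathcal H,\\
&\infty\at(g_G\lo P^\rf\lo\bot)&&\text{for }G=y\at P\in\mathcal G
\text{ with $P$ positive}.
\end{align*}
For a sequent or extension $X$, let $X^h$ be obtained by replacing each
hypothesis $x\at A$ by $x\at h_A$, and a goal $G$ by the \emph{left} formula
$\rho\at g_G$. For a descendant $S$ of $S_0$, put
$E(S)=(\Theta,S^h\vdash\cdot)$.
\end{definition}

\begin{theorem}\label{thm:quad}
The map of Definition~\ref{def:quad} is focally adequate and exact. If $S_0$ has
$s$ symbols, then $E(S_0)$ has $O(s^2)$ symbols.
\end{theorem}
\begin{proof}
Injectivity is clear. Induction on formulas gives
\[
\exl(A^\la)=\exl(A)^h\qquad\text{and}\qquad\exr(A^\ra)=\exr(A)^h .
\]
Consequently the shapes of $P^\rf$ are those of $P$, with each extension $X$
replaced by $X^h$. A further induction, using $\sh(\top)=[\,]$, shows that the
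shapes of $N^G$ correspond one to one to the shapes of $N$ compatible with $G$.
Here again $X$ is replaced by $X^h$, and the end is changed as follows. A negative
demand is deleted. A $?$-port has $\rho\at g_G$ added to each of its extensions.

Let $S=(\Gamma\vdash G)$ and consider an instance with conclusion $E(S)$. Outside
$\Theta$ this sequent has only positive atoms on the left, so a clause is
principal. Its first demand forces it to be a clause for $G$. That demand uses up
the only occurrence of $g_G$, which is therefore sent to no port.
\begin{itemize}
\item \emph{Case of a clause $g_G\lo h_N\lo N^G$.} The demand $h_N$ is met by an
occurrence $x\at h_N$. This corresponds to choosing the occurrence $x\at N$ of
$\Gamma$ as principal, and in both calculi it counts as one use. The rest of the
shape corresponds to a shape of $N$ compatible with $G$.
\item \emph{Case of a clause $g_G\lo P^\rf\lo\bot$.} This corresponds to choosing
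the goal as principal, with a shape of $P$.
\end{itemize}
In either case the remaining demands are the same positive atoms in both calculi,
and corresponding ports have the same zones. Corresponding hypotheses also have
the same zones, so the allocations are in bijection. The theory reaches every
port because $\infty$ is greatest. Each premise receives one goal atom from its
extension: that of the new goal at a $!$-port, and $g_G$ at the $?$-port. The
target premises are thus exactly the images of the source premises.

For the size, $|\mathcal G|=O(s)$. The translation of a formula stops at the
second subexponential on each branch. Hence, for fixed $G$, each symbol of $S_0$
is visited a bounded number of times, and the clauses for $G$ have total size
$O(s)$.\qed
\end{proof}

\begin{corollary}
Every signature with a restricted zone and an unrestricted greatest zone is
encodable in itself with quadratic size. In particular this holds for ILL,
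including $0$, $\top$ and $?$, in CLL. Any other signature is encodable with
quadratic size after adding at most two zones.
\end{corollary}
\begin{proof}
If necessary, adjoin a restricted zone incomparable with the others, and then an
unrestricted greatest zone.\qed
\end{proof}

\begin{remark}
Extend Definition~\ref{def:rule} by \emph{affine} zones, whose occurrences are
used at most once, and \emph{strict} zones, whose occurrences are used at least
once and at most once per port. The proof above matches each use of a hypothesis
with a use of its name in the same zone. It therefore applies unchanged to these
four kinds of zone, provided that occurrences in $\rho$ are used exactly once and
that $\infty$ is unrestricted.
\end{remark}

\subsection{Encodings with the fewest zones}

A given end-sequent generates only finitely many sets of unrestricted hypotheses.
We can therefore record this set, together with the goal, in a single atom. The
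unrestricted zones of the source then need no counterparts. We claim no
polynomial size bound in this subsection.

\begin{theorem}\label{thm:few}
Let $\Sigma'$ have an unrestricted zone $\mu$. Let $\iota$ map the restricted
zones $R$ of $\Sigma$ to restricted zones of $\Sigma'$ below $\mu$, in such a way
that $\iota(z)\le\iota(x)$ iff $z\le x$. Let $\rho$ be a zone of $\Sigma'$, and
suppose either that $\rho$ is restricted, or that $R=\emptyset$ and
$\mu\not\le\rho$. Then $\Sigma$ is encodable in $\Sigma'$ by exact maps.
\end{theorem}
\begin{proof}
Put $\iota(z)=\mu$ for $z\in U$. As unrestricted zones are upward closed,
\begin{equation}\label{eq:iota}
\iota(z)\le\iota(x)\iff z\le x\qquad(z\in Z,\ x\in R).
\end{equation}
Fix $S_0$. Throughout the proof, zoned formulas are subformulas of $S_0$ placed
in $\wz$ or in a zone occurring in $S_0$. There are finitely many of them. A
\emph{state} is a pair $\sigma=(\Psi,G)$ of a set of unrestricted hypotheses and a
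goal. Choose fresh positive atoms $c_\sigma$ for the states and $h_{x\at A}$ for
the restricted hypotheses.

A \emph{plan} for $\sigma$ consists of the following data:
\begin{itemize}
\item a principal formula, which is a negative member of $\Psi$, a negative
restricted hypothesis, or $G$ if it is positive;
\item one of its shapes, compatible with $G$ if the principal formula is a
hypothesis;
\item for each positive demand $p$, a zoned atom $x\at p$ that is restricted or
belongs to $\Psi$.
\end{itemize}
Associate a left shape to each plan. Its demands are $c_\sigma$ and the atoms
$h_{x\at A}$ for the restricted hypotheses named by the plan, with multiplicity.
Each port $(z,[X_1,\dots,X_k])$ of the plan becomes
$(\iota(z),[X'_1,\dots,X'_k])$. The extension $X'_j$ consists of
$\iota(x)\at h_{x\at A}$ for each restricted hypothesis $x\at A$ of $X_j$, and of
$\rho\at c_{\sigma_j}$. The set in $\sigma_j$ comprises the members of $\Psi$ in
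zones $\ge z$ and the unrestricted hypotheses of $X_j$. The goal in $\sigma_j$ is
that of $X_j$ at a $!$-port, and $G$ at a $?$-port.

By Lemma~\ref{lem:real}, some formula $W$ has exactly these shapes, one for each
plan of each state. If $\Psi$ and $\Gamma$ are the unrestricted and restricted
hypotheses of a sequent, put
\[
E(\Psi,\Gamma\vdash G)=\bigl(\mu\at W,\ \rho\at c_{(\Psi,G)},\
(\iota(x)\at h_{x\at A})_{x\at A\in\Gamma}\vdash\cdot\bigr).
\]
This map is injective. In the target only $W$ can be principal, and the demand
for a state atom selects the plans for $(\Psi,G)$. In both calculi, an instance
therefore amounts to such a plan, a choice of occurrences of the restricted
hypotheses that it names, and a distribution of the other restricted hypotheses
among its ports. By~\eqref{eq:iota} the permitted distributions agree.

The formula $W$ reaches every port, since $\iota(z)\le\mu$. The old state atom
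reaches none: either it is restricted and has been used, or every port has zone
$\mu\not\le\rho$. By the definition of $X'_j$, the target premises are the images
of the source premises.\qed
\end{proof}

Without unrestricted zones, proof search is finite and can be tabulated.

\begin{proposition}\label{prop:table}
If $U=\emptyset$, then $\Sigma$ is uniformly encodable, by an exact map, in every
signature that has a restricted zone $\rho$.
\end{proposition}
\begin{proof}
Using (F3) and Lemma~\ref{lem:real}, define a formula $F_S$ by induction on the
size of $S$. For each instance with conclusion $S$ and premises $S_1,\dots,S_k$,
it has a shape consisting of the single port
\[
(\rho,[\rho\at F_{S_1}\vdash\cdot\,,\ \dots,\ \rho\at F_{S_k}\vdash\cdot]).
\]
Its one remaining shape is a demand for a fresh atom $c_S$. This demand is never
met, and only makes $S\mapsto F_S$ injective. Take
$E(S)=(\rho\at F_S\vdash\cdot)$.\qed
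\end{proof}

\begin{corollary}\label{cor:upper}
The existence assertions of Theorem~\ref{thm:main} hold for every finite
signature.
\end{corollary}
\begin{proof}
If $U=\emptyset$, use Proposition~\ref{prop:table}. Suppose $U\ne\emptyset$ and
apply Theorem~\ref{thm:few}. For (1) with $R\neq\emptyset$, take for $\iota$ the
identity and for $\mu$ an unrestricted upper bound of $R$. For (1) with
$R=\emptyset$, zones $\mu\not\le\rho$ exist because $\Sigma$ is not classical.
For (2), adjoin an unrestricted greatest zone to $R/{\sim}$ if $R\ne\emptyset$,
and use $\mathtt{ll}$ otherwise.\qed
\end{proof}

\section{Limits of focally adequate encodings}
\label{sec:lower}

An arbitrary encoding need not preserve formulas or zones. It does preserve the
number of premises of each rule, and we use that number to recognise rules in the
target. We first exclude two degenerate targets.

\begin{lemma}\label{lem:degen}
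Suppose that $\Sigma$ is encodable in $\Sigma'$. Then $\Sigma'$ is not classical.
If $\Sigma$ has an unrestricted zone, so does $\Sigma'$.
\end{lemma}
\begin{proof}
The sequent $\cdot\vdash\wz\at\bang\wz n$ has a rule whose premise
$\cdot\vdash\wz\at n$ has no rule. This cannot happen in $\CSL_{\Sigma'}$ for a
classical $\Sigma'$: each premise contains its conclusion, so the same principal
formula and shape can be used again. For $u\in U$, the sequent
$u\at\qm u1\vdash u\at0$ is a premise of one of its own rules. Then so is its
image, and (F3) gives the second assertion.\qed
\end{proof}

\subsection{Probing an encoding}

In this subsection $\Sigma$ is finite, has a restricted least zone $o$, and has an
unrestricted zone $u$. Choose a set $R_0\ni o$ of representatives of the $r$
classes of restricted zones, and put $I=R_0\cup\{u\}$.

Write $1^k$ for $1\oplus\dots\oplus1$ with $k$ summands. Choose positive integers
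$a_x$ ($x\in R_0$), $b_z$ ($z\in I$) and $k_w$ ($w\in I\cup\{*\}$) so that the
numbers $1$, $a_x$, $b_z$, $r+k_w$ are pairwise distinct. Put $k_{w,u}=k_w$, and
$k_{w,x}=1$ for $x\in R_0$. Define
\begin{align*}
A_x&=\qm o1^{a_x},\qquad\qquad B_z=\bang o(1^{b_z}\lo\qm u0),\\
J_w&=\Bigl(\,\bigotimes_{z\in I\setminus\{w\}}
      \bang z(1^{k_{w,z}}\lo\qm uB_z)\Bigr)\lo\qm w1^{k_{w,w}}\qquad(w\in I),\\
H&=\bigwith_{x\in R_0}\qm o\bang xA_x\ \with\ \bigwith_{w\in I}J_w,\\
Q&=\bigotimes_{z\in I}\bang z\bigl((\bang uH\otimes1^{k_{*,z}})\lo\qm uB_z\bigr).
\end{align*}
Only $Q$ depends on $k_*$.

A \emph{token of kind $x$} is a hypothesis $x\at A_x$. A \emph{test sequent} has
goal $u\at Q$ or $u\at B_z$, and its hypotheses are tokens and possibly $u\at H$.
For $\mathbf t\in\mathbb N^{R_0}$, let $\ts{\mathbf t}D$ be the test sequent with
$H$, with $t_x$ tokens of each kind $x$, and with goal $u\at D$. Let $\mathbf e_x$
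denote a unit vector, and put $S(\mathbf t)=\ts{\mathbf t}Q$. A test sequent has
the following rules and no others.
\begin{itemize}
\item Deciding on a token of kind $x$ gives $a_x$ identical premises, in which
that token has been deleted.
\item Deciding on the goal $B_z$ gives $b_z$ premises.
\item Deciding on $H$ can give a single premise with one more token, of any kind.
\item Deciding on $H$ with the shape of $J_w$, where $w\in I$ and $w\le u$, gives
a \emph{$w$-probe}. Deciding on the goal $Q$ gives a \emph{$*$-probe}. A
$w$-probe, also for $w=*$, has $r+k_w$ premises.
\end{itemize}
A probe has one port of each zone $z\in I$. We call it \emph{slot $z$}, reserving
the word port for the target. Each token goes to a slot below its zone, so slot
$u$ receives none. Slot $x\in R_0$ yields one premise, and slot $u$ yields $k_w$
identical premises. The premises of slot $z$ have goal $B_z$, except that slot
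$w$ of a $w$-probe keeps the goal of the conclusion. They contain $H$ if $z\le u$
or if the probe is a $*$-probe, and not otherwise.

By adding and deleting tokens, all the $S(\mathbf t)$ are descendants of one
another. Fix a focally adequate map $E$ into $\CSL_{\Sigma'}$ whose domain
contains $S(\mathbf0)$.

\begin{lemma}\label{lem:sep}
Two test sequents with the same image under $E$ have the same goal and the same
tokens.
\end{lemma}
\begin{proof}
The numbers of premises of the available rules are the same for the two sequents.
These numbers determine the goal, whose rule is always available because $o$ is
least. They also determine which kinds of token are present. If kind $x$ is
present, the common image has a unique rule with $a_x$ premises. Hence deleting a
token of kind $x$ from both sequents again gives equal images. Conclude by
induction on the number of tokens.\qed
\end{proof}

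Let $\|T\|$, the \emph{weight} of a target sequent $T$, be its number of
restricted occurrences. Apply (F1) to $E(S(\mathbf0))$, and let $C$ bound the
cardinality of extensions. Only finitely many descendants of $E(S(\mathbf0))$
have any given weight.

For $x\in R_0$, let $Y_x(t)$ be the premise of slot $x$ in a $u$-probe when that
slot receives $t$ tokens of kind $x$ and no others. Put
\[
\mathcal Y_x(t)=\{Y_x(t),\ \ts{t\mathbf e_x}{B_x},\ S(t\mathbf e_x)\},\qquad
\mathcal Y_u=\{\ts{\mathbf0}{B_u},\ S(\mathbf0)\}.
\]
These sequents are all descendants of $S(\mathbf0)$. By Lemma~\ref{lem:sep}, the
weights of the images of the members of $\mathcal Y_x(t)$ tend to infinity with
$t$.

Enumerate $R_0$ so that $z$ precedes $x$ whenever $x<z$, and choose numbers $t_x$
in this order. Let $m_x$ be the largest number chosen before $t_x$, or $0$ if
there is none, and let $K_x=2m_x+r+1$. Take $t_x$ so large that:
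\begin{description}
\item[(A)] some restricted zoned formula $\chi_x$ occurs more than $K_x+2C$ times
on one side of $E(Y_x(t_x))$;
\item[(B)] every weight in $E(\mathcal Y_x(t_x))$ exceeds, by more than $C+2$,
every weight in $E(\mathcal Y_u)$ and in the earlier sets $E(\mathcal Y_z(t_z))$.
\end{description}
Let $f(x)$ be the zone of $\chi_x$. The sequent $Y_x(t_x)$ is a premise of a
$u$-probe of each of the other members of $\mathcal Y_x(t_x)$. So $\chi_x$ occurs
more than $K_x+C$ times in the image of every member of that set.

Let $w=*$, or let $w\in I$ with $w\le u$. Consider the $w$-probe of
$S(\mathbf t)$ that sends the tokens of each kind $x$ to slot $x$. Its premises lie
in the sets $\mathcal Y_x(t_x)$ and $\mathcal Y_u$. Fix a target instance $\pi_w$
whose rule is the image of this probe.

The weights of two premises from the same port differ by at most $C$. By (B), the
port $\lambda_x$ of $\pi_w$ that yields the premise for slot $x\in R_0$ therefore
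yields no other premise. Choose also a port $\lambda_u$ that yields a premise for
slot $u$; it yields premises for no other slot. Write $\beta_w(z)$ for the zone of
$\lambda_z$ in $\pi_w$.

\begin{lemma}\label{lem:probe}
Let $x\in R_0$ and $z,z'\in I$.
\begin{enumerate}
\item[(a)] $\beta_w(x)\le f(x)$. In particular, $\beta_w(x)$ is restricted.
\item[(b)] In $\pi_w$, no occurrence can be diverted from $\lambda_x$ to
$\lambda_u$, or from $\lambda_u$ to $\lambda_x$.
\item[(c)] If $\beta_w(z)\le f(x)$, then $z\le x$.
\item[(d)] If $\beta_w(z)\sim\beta_{w'}(z')$, for any two of the probes, then
$z=z'$.
\end{enumerate}
\end{lemma}
\begin{proof}
An extension supplies at most $C$ copies of $\chi_x$, so more than $K_x$ copies
are sent to $\lambda_x$. This gives (a).

Suppose that occurrences are diverted between $\lambda_x$ and $\lambda_z$, where
$z\ne x$. By (F4) the resulting rule has $r+k_w$ premises. It is therefore the
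image of a $w$-probe of $S(\mathbf t)$, possibly with a new allocation. For each
$y\in R_0\setminus\{x,z\}$, the image of the old premise of slot $y$ is still a
premise. Different slots have different goals, so Lemma~\ref{lem:sep} shows that
slot $y$ receives the same tokens as before. Thus the new allocation can only move
tokens between slots $x$ and $z$.

For (b), take $z=u$. Slot $u$ accepts no tokens, so the allocation is unchanged,
and so is its image rule. But diverting one occurrence changes the weight of the
premise of $\lambda_x$ by one, and all other weights by at most one. By (B), no
premise now has the old weight of the premise of $\lambda_x$, a contradiction.

For (c), suppose that $\beta_w(z)\le f(x)$ and $z\not\le x$. Copies of $\chi_x$
can then be diverted from $\lambda_x$ to $\lambda_z$, so $z\neq u$ by (b).
Diverting $0,1,\dots,K_x$ copies produces $K_x+1$ distinct premises at
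$\lambda_x$. In the source, slot $z$ cannot accept tokens of kind $x$. Slot $x$
can accept tokens of kind $z$ only if $x<z$, and in that case $t_z\le m_x$. There
are hence at most $m_x+1$ possibilities for the tokens in these two slots. All the
corresponding probes together have at most $2(m_x+1)+(r-1)=K_x$ distinct premises,
a contradiction.

For (d), we may assume that $z'\in R_0$. By (a), $\beta_w(z)\le f(z')$, so
$z\le z'$ by (c). Then $z\in R_0$, and symmetry gives $z'\le z$. Hence
$z=z'$.\qed
\end{proof}

Finally, fix a zoned formula $\phi$ of maximal size in $E(S(\mathbf0))$, and let
$v$ be its zone.

\begin{lemma}\label{lem:max}
The formula $\phi$ occurs in every $E(S(\mathbf t'))$, and $\beta_w(w)\le v$ for
each $w\in I$ with $w\le u$. If $v$ is restricted, then $\beta_o(u)\not\le v$ and
$\beta_u(x)\not\le v$ for all $x\in R_0$.
\end{lemma}
\begin{proof}
The first assertion follows from (F2), because $S(\mathbf0)$ descends from
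$S(\mathbf t')$. In a $w$-probe of $S(\mathbf t)$, the premises of slot $w$ have
the form $S(\mathbf t')$. By (F2) again, $\pi_w$ sends $\phi$ to $\lambda_w$, so
$\beta_w(w)\le v$. If $v$ is restricted, Lemma~\ref{lem:probe}(b) says that this
occurrence cannot be diverted to $\lambda_u$ in $\pi_o$, or to $\lambda_x$ in
$\pi_u$. The last assertion follows by (F4).\qed
\end{proof}

\subsection{The lower bounds}

\begin{proof}[of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:upper}, only the negative assertions remain. If
$U=\emptyset$, there is nothing to prove. If $r=0$, they follow from
Lemma~\ref{lem:degen}, since a signature with one zone is classical or has no
unrestricted zone. In all other cases the least zone is restricted and the
preceding subsection applies.

\medskip\noindent\emph{Part (2).}
By Lemma~\ref{lem:probe}(a,d), the zones $\beta_u(x)$ for $x\in R_0$ are
restricted and pairwise inequivalent. By Lemma~\ref{lem:degen}, $\Sigma'$ also has
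an unrestricted zone. It therefore has at least $r+1$ zones.

\medskip\noindent\emph{Part (1).}
Suppose that $\Sigma'=\Sigma$. For each probe $w$, the $r$ inequivalent zones
$\beta_w(x)$, $x\in R_0$, now represent \emph{all} classes of restricted zones. If
$v$ were restricted, some $\beta_u(x)$ would be equivalent to it, contrary to
Lemma~\ref{lem:max}. So $v$ is unrestricted. We show that it lies above every
restricted zone.

Some $x_0\in R_0$ has $\beta_*(x_0)\sim o$. Then $\beta_*(x_0)\le f(o)$, and
Lemma~\ref{lem:probe}(c) gives $x_0=o$. Hence $\beta_*(o)\le v$. As $\phi$ is
unrestricted, $\pi_*$ sends it to $\lambda_o$, and so it occurs in
$E\ts{t_o\mathbf e_o}{B_o}$.

Let $x\in R_0$. The sequent $\ts{t_o\mathbf e_o}{B_o}$ descends from
$\ts{t_x\mathbf e_x}{B_x}$: delete all tokens, follow slot $o$ of a $u$-probe, and
add tokens of kind $o$. By (F2), $\phi$ occurs in $E\ts{t_x\mathbf e_x}{B_x}$.
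This sequent is the premise of $\lambda_x$ in $\pi_*$, so (F2) also shows that
$\phi$ is sent to that port. Thus $\beta_*(x)\le v$ for all $x\in R_0$, as
required.

\medskip\noindent\emph{Part (3).}
Choose $u$ above all restricted zones, so that $\pi_w$ is defined for every
$w\in I$ and every slot keeps $H$. Let $E$ be defined on all neutral sequents. The
sequent $\ts{\mathbf0}{B_o}$ does not depend on $k_*$, and every
$\ts{\mathbf t'}{B_z}$ descends from it. Hence all formulas in the images
$E\ts{\mathbf t'}{B_z}$ have size at most some $s_0$ that is independent of $k_*$.

The number of premises of an instance is bounded in terms of the size of its
principal formula, and $E(S(\mathbf0))$ has a rule with $r+k_*$ premises. We can
therefore choose $k_*$ so large that $\phi$ has size greater than $s_0$. Then
$\phi$ occurs in no $E\ts{\mathbf t'}{B_z}$.

Put $\gamma(x)=\beta_u(x)$ for $x\in R_0$, and $\gamma(u)=\beta_o(u)$. We claim
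that $\gamma(z)\not\le v$ for all $z\in I$. If $v$ is restricted, this is
Lemma~\ref{lem:max}. If $v$ is unrestricted, then $\gamma(z)\le v$ would put
$\phi$ in a premise of the form $E\ts{\mathbf t'}{B_z}$, which is impossible.

On the other hand, $\beta_z(z)\le v$ for all $z\in I$ by Lemma~\ref{lem:max}. By
Lemma~\ref{lem:probe}(d), the $r+1$ zones $\gamma(z)$ are pairwise inequivalent,
and so are the $r+1$ zones $\beta_z(z)$. The latter lie below $v$ and the former
do not. Hence $\Sigma'$ has at least $2r+2$ zones.\qed
\end{proof}

\begin{corollary}\mbox{}
\begin{enumerate}
\item Over all signatures with $d$ zones, the worst-case number of zones required
is $\max(d,2)$ for encodability and $2d$ for uniform encodability. For ILL the
two numbers are $2$ and $4$.
\item No finite signature admits encodings of all finite signatures.
\item The signature with restricted zones $o<y$ and an unrestricted zone $u>o$
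incomparable with $y$ is encodable in a chain of three zones, but not in itself.
\end{enumerate}
\end{corollary}
\begin{proof}
The upper bounds in (1) are Corollary~\ref{cor:upper} and Chaudhuri's splitting.
For the lower bounds, use Lemma~\ref{lem:degen} when $d=1$. When $d\ge2$, apply
Theorem~\ref{thm:main} to a chain of $d-1$ restricted zones below an unrestricted
one. These chains also give (2). Item (3) follows from Theorem~\ref{thm:few} and
Theorem~\ref{thm:main}(1).\qed
\end{proof}

\section{Conclusions}

For the signatures described in Theorem~\ref{thm:main}(1), our encodings and
Chaudhuri's encoding in the opposite direction show that $\ISL_\Sigma$ and
$\CSL_\Sigma$ simulate each other's synthetic derivations over one and the same
signature. Linear logic is among them. The price is an auxiliary theory, written
in fresh atoms, that depends on the end-sequent. Theorem~\ref{thm:main}(3) shows
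that this dependence cannot in general be removed without doubling the number of
zones.

Three questions are not settled here. Our lower bounds for individual signatures
assume a least zone, and we do not have the exact minimum without one.
Theorem~\ref{thm:few} and Proposition~\ref{prop:table} minimise zones rather than
size; in particular, we do not know whether intuitionistic
multiplicative-additive linear logic has a focally adequate encoding of
polynomial size in its classical counterpart. Finally, when a signature as in
Theorem~\ref{thm:main}(3) has several inequivalent unrestricted zones, we only
locate the minimum for uniform encodings between $2r+2$ and $2|Z|$.

\end{document}
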